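\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newcommand{\BQP}{\mathsf{BQP}}
\newcommand{\QPIP}{\mathsf{QPIP}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pg}{p_{\mathrm{g}}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{protocol}[thm]{Protocol}

\title{Fault Tolerant Interactive Proofs for Quantum Computations\\ with an Untrusted Qubit}
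\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aharonov, Ben-Or, Eban and Mahadev showed that a classical verifier with a few trusted, noiseless qubits can check any quantum computation while hiding it from the prover. What remains of this theorem if those qubits are noisy, and the noise depends on the verifier's secrets? What if the verifier's quantum device was built by the prover?

We show that the theorem survives both. In our protocol the honest device emits single qubits, one at a time, and a constant fraction of them may be corrupted adversarially. Soundness and blindness hold for \emph{every} device, even one entangled with an unbounded prover. We assume only a bound on the number of qubits the device can transmit, and a cheating device may transmit $25\%$ more than the honest one. A circuit of size $T$ is verified with error $\epsilon\ge 2^{-T}$ using $O(T\log(1/\epsilon))$ qubits, the same order as in the original noiseless protocols. Blindness costs only a further constant factor, unless the circuit is very narrow.

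The main tool is a constant rate extractor. It turns noisy qubits, whose classical description has any linear amount of min-entropy given the prover, into perfect qubits whose bases are hidden from him. The results are asymptotic, and the constants are far from practical.
\end{abstract}

\section{Introduction}

\subsection{Motivation}
A quantum prover interactive proof ($\QPIP$) lets a nearly classical verifier check an efficient quantum prover. The main theorem of Aharonov, Ben-Or, Eban and Mahadev \cite{ABEM} is that every language in $\BQP$ has such a proof, in which the verifier holds a constant number of qubits and the prover learns nothing about the input.

The verifier's qubits are assumed to behave exactly as specified. This is a strong assumption, because the device which prepares them is told the verifier's secret keys. Any imperfection may depend on those keys and carry them to the prover. The authors of \cite{ABEM} explain why several natural approaches to fault tolerance fail for such reasons, and they single out fault tolerance as their main technical open problem.

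Kapourniotis, Leichtle, Music and Ollivier \cite{KLMO25} have since proved a threshold theorem. Their verifier prepares encoded qubits in a register of polylogarithmic size, and each of his operations is either perfect or, with small probability, fully compromised. Security thus rests on a model of the verifier's hardware. A customer who distrusts a large quantum computer has little reason to trust such a model for a small one, which he may well have bought from the same company.

This leads to our main question. Can a verifier with one noisy qubit check a quantum computation blindly, if he knows nothing about what his device does?

\subsection{Interactive Proofs with an Untrusted Source}
Our protocol begins with a quantum phase, after which all communication is classical. We describe the quantum phase only by what it leaves behind.

\begin{deff}\label{def:source}
A \emph{source of length $N$} is a process which leaves the verifier with a classical key $k=(\theta,a)\in\{X,Y,Z\}^N\times\{0,1\}^N$, and the prover with a quantum system $E$. It does not depend on the input to the computation.
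\begin{itemize}
\item The source is \emph{$(\delta,\nu)$-accurate} if $E$ consists of $N$ qubits, and measuring each qubit $i$ in the basis $\theta_i$ gives a string which differs from $a$ in more than $\delta N$ places with probability at most $\nu$.
\item The source is \emph{$\gamma$-secret} if no measurement of $E$ returns the entire key with probability above $2^{-\gamma N}$.
\end{itemize}
\end{deff}

Accuracy is used only for completeness. Secrecy is used only for soundness and blindness, where $E$ stands for everything a cheating prover holds. Secrecy is a weak requirement: the key need not be uniform, and the prover may know $99\%$ of it. As in \cite{ABEM}, the verifier's classical computer and coins are trusted.

\subsection{Main Results}
We work with the following $\BQP$ complete promise problem \cite{Aha03}. An instance is a circuit $U$ of Hadamard and Toffoli gates together with an input string $x$. In a YES instance the output qubit of $U\ket{x}$ reads $1$ with probability at least $2/3$, and in a NO instance with probability at most $1/3$. The size $T$ of $U$ counts gates and qubits, and $D$ denotes its depth.

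\begin{thm}\label{thm:main}
For every $\gamma>0$ there is $\delta>0$ such that the following holds. For every circuit $U$ and $0<\epsilon<1/2$, Protocol~\ref{prot:main} uses one source of length
\[
N=O_\gamma\Big(\big(T+D\log(D/\epsilon)\big)\log(1/\epsilon)\Big),
\]
followed by classical interaction. The classical verifier and the honest quantum prover run in time polynomial in $N$.
\begin{itemize}
\item \textbf{Completeness.} On a YES instance, with any $(\delta,\nu)$-accurate source, the honest prover is accepted with probability at least $1-\epsilon-\sqrt\nu$.
\item \textbf{Soundness.} On a NO instance, with any $\gamma$-secret source, every unbounded prover is accepted with probability at most $\epsilon$.
\item \textbf{Blindness.} With any $\gamma$-secret source, the final states of any prover on any two inputs $x,x'$ are within trace distance $\epsilon$. (The verifier does not announce his verdict.)
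\end{itemize}
If blindness is not required, $N=O_\gamma\big((T+\log(1/\epsilon))\log(1/\epsilon)\big)$ suffices.
\end{thm}

In particular $N=O_\gamma(T\log(1/\epsilon))$ for the blind protocol whenever the average width $T/D$ is at least $\log(D/\epsilon)$. To hide the circuit too, one takes $U$ to be a universal circuit, as in \cite{ABEM}.

Noise inside the prover's own computer affects only completeness, and is handled in the standard way. He encodes each qubit on arrival and then uses the threshold theorem \cite{AB97}. Encoding fails with probability proportional to the physical error rate, whatever the size of the code \cite{CM}, and these failures are counted in $\delta$. We therefore treat the honest prover's gates as perfect.

\subsubsection{Untrusted devices}
Call the eigenstates of $X$, $Y$ and $Z$ \emph{the six states}. In the next corollary the device may have any amount of memory, computing power and entanglement with the prover, and may receive any number of messages from him. It is told only its settings. The stated bounds count everything it sends to the prover, and it sends nothing once the quantum phase is over.

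\begin{corol}\label{cor:devices}
There is an absolute constant $\delta>0$ for which Theorem~\ref{thm:main} applies in each of the following settings.
\begin{enumerate}
\item \textbf{Untrusted emitter.} The device is asked to emit $N$ qubits, each in a random one of the six states. Soundness and blindness hold for every device that sends at most $5N/4$ qubits.
\item \textbf{Untrusted detector.} The prover sends halves of $N$ EPR pairs, and the device is asked to measure each in a random Pauli basis. Soundness and blindness hold for every device that leaks at most $3N/4$ qubits.
\item \textbf{Coherent side channels.} An emitter makes $N$ independent preparations, and the prover also receives its whole environment. Soundness and blindness hold if each preparation, together with its environment, is within trace distance $1/2$ of the requested qubit tensored with a fixed state.
\end{enumerate}
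The source is $(\delta,0)$-accurate if at most $\delta N$ of the qubits, chosen adversarially, are corrupted. It is $(\delta,e^{-\delta N/6})$-accurate under independent, key dependent noise of infidelity at most $\delta/2$.
\end{corol}

For the emitter, the number of states is nearly forced.

\begin{corol}\label{cor:five}
Five of the six states suffice, against devices that send at most $1.1N$ qubits. Conversely, suppose that $\BQP$ has a protocol whose emitter has at most four settings per transmitted qubit, and which is sound for all entangled devices. Then $\BQP$ has an unconditionally sound interactive proof with an efficient quantum prover and an entirely classical verifier.
\end{corol}

\subsubsection{Extracting qubits with hidden bases}
Our main tool consists of a \emph{set-up}, followed by \emph{calls} of prescribed sizes $m_1,m_2,\ldots$. In a call of size $m$ the verifier has an input $\Theta\in\{0,1\}^m$. He sends one message, receives one reply, and computes a private output $\alpha\in\{0,1\}^m$. The prover should then hold $H^\Theta\ket\alpha=\bigotimes_i H^{\Theta_i}\ket{\alpha_i}$. In a \emph{dummy call} the verifier's message is sampled from public data alone, and there is no input or output.

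\begin{thm}[Extraction]\label{thm:extract}
For every $\gamma>0$ there are $\delta>0$ and an integer $C$ such that Protocols~\ref{prot:setup} and~\ref{prot:call} satisfy the following, whenever $N$ is a multiple of $C$ and $N\ge C\sum_jm_j$.
\begin{itemize}
\item \textbf{Correctness.} Take a $(\delta,\nu)$-accurate source and the honest prover. The execution is within trace distance $\sqrt\nu+2^{-N/C}+(\sum_j2^{-m_j})^{1/2}$ of one in which the set-up succeeds and every call leaves the prover with exactly $H^\Theta\ket\alpha$.
\item \textbf{Hiding.} Take a $\gamma$-secret source, and condition on the success of the set-up. Take any prover, even one who chooses all the inputs $\Theta$ and is told the outputs $\alpha$ of calls $1,\ldots,j-1$. Replacing call $j$ by a dummy call changes his state at the end of that call by at most $2^{-m_j}$ in trace distance.
\end{itemize}
\end{thm}

\subsection{Proofs Overview}
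\subsubsection{Extraction}
The purification scheme discussed in \cite{ABEM} fails because the verifier tells the prover which of his reports were acceptable, and this reveals the keys. In our extractor no message of the verifier depends on a report of the prover. The verifier sends hash values of the bases, the prover sends syndromes, and the verifier decodes in private.

There are three steps. First, the prover's uncertainty may lie entirely in the values $a$, while we need it to lie in the bases. So the verifier opens a few bases, and the prover exchanges each of these qubits for one whose basis is the value he measured. A rewinding argument shows that the new bases are hard to guess.

Second, the uncertainty may be thinly spread. The prover compresses random blocks of constant size using random Clifford operators. The stabilizer group of a compressed block, taken without signs, does not depend on measurement outcomes, so the prover has no influence on it. Among the compressed blocks the verifier selects those of a special form, which is described by a \emph{slope} in a finite field.

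Third, each call projects a random sample of these blocks onto an algebraic geometry code. Only a few linear functions of the slopes affect the logical state. These functions are nearly uniform given the prover's view, so they can serve as a one time pad for $\Theta$. The same code corrects a constant fraction of faulty blocks.

\subsubsection{The interactive proof}
Since $\Theta$ is hidden, the extractor behaves like a second prover, who is asked $\Theta$, answers $\alpha$, and cannot signal to the real prover. A test of the Pauli relations forces this virtual prover to measure qubits in the requested bases, with robustness independent of their number. The real prover teleports a hypergraph state into these qubits, and the verifier either tests the state or computes with it.

\subsubsection{Blindness}
A cheating prover can make $\alpha$ depend on the input $\Theta$ of the same call. Since later measurement bases depend on $\alpha$, we use a separate call for each layer of the computation, and replace the calls by dummy calls from last to first. This is the origin of the term $D\log(D/\epsilon)$.

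\subsection{Related Work}
\paragraph{Trusted devices.}
Fitzsimons and Kashefi \cite{FK} and Broadbent \cite{Bro} reduced the verifier's register to one qubit, and \cite{KLMO24} reduces the trust to single qubit rotations. The protocols of \cite{LMKO,BN} tolerate a constant probability of error per execution of the circuit, rather than per qubit. The closest result on fault tolerance is \cite{KLMO25}. Besides the threshold theorem described above, it gives a single qubit protocol which suppresses stochastic leaks but not errors. Both have an overhead that grows with the computation, and coherent leakage is left open there. Theorem~\ref{thm:main} gives a single qubit register, adversarial noise, arbitrary joint leakage and constant overhead at the same time. On the other hand, \cite{KLMO25} proves composable security, which we do not claim.

\paragraph{Untrusted devices.}
With two provers \cite{RUV,CGJV}, or a prover and an untrusted detector \cite{GKW,HPF,Ada}, no quantum device is trusted, but the two are assumed not to communicate. The protocols of \cite{CGJV} use $O(T\log T)$ resources in total. Corollary~\ref{cor:devices}(2) needs $O(T)$ EPR pairs for constant soundness, and allows both constant noise and linear leakage, although its running time is only polynomial. Dimension bounds of the kind we assume are known from semi-device-independent key distribution \cite{PB}.

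The closest assumption to ours is that of Malavolta and Mour \cite{MM}, who generate claw states unconditionally against provers with bounded memory. By \cite{BK}, claw states lead to verification. If their memory bound is read as a bound on a link, the honest device is a noiseless quantum computer of polylogarithmic size, and the overhead is polynomial. Entirely classical verifiers are possible under computational assumptions \cite{Mah,HN}. We make no such assumption.

\paragraph{Techniques.}
A call is an instance of oblivious state preparation \cite{CCKW,BK}. Bartusek and Khurana \cite{BK} showed, building on \cite{KLVY,NZ}, that this primitive implies blind and verifiable delegation. Section~\ref{sec:qpip} follows that route and arranges it to have linear cost. Its Pauli test is adapted from \cite{NV,NZ}, computing on hypergraph states by $X$ and $Z$ measurements is due to \cite{TMH}, and the coloring test to \cite{ZH}.

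Our main technical contribution is Theorem~\ref{thm:extract}. It is a quantum counterpart of the correlation extractors of \cite{IKOS,BGMN}, from which we take the use of randomly twisted multiplicative codes. Merging leaky qubits into a single hidden one goes back to \cite{DKL}, and algebraic geometry codes were used for magic state distillation in \cite{WHY}. We also use collision entropy as in \cite{Ren}, small bias masking as in \cite{FS}, and rewinding in the style of \cite{Unr,DFMS}.

\subsection{Conclusion and Open Questions}
Verifying quantum computations does not require a model of the verifier's device. It is enough that the honest prover receives mostly correct qubits, and that a cheating prover cannot learn their whole description.

The threshold $\delta$ in our proof is astronomically small, and a realistic value is an important goal. It would also be good to remove the depth term from Theorem~\ref{thm:main}, and to prove composable security. The question from \cite{ABEM} of whether quantum communication can be removed altogether, with unconditional soundness, remains open. It is now known that a positive answer cannot relativize \cite{BHNST}.

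\medskip\noindent\textbf{Paper Organization.}
Section~\ref{sec:back} collects background. Section~\ref{sec:extract} proves Theorem~\ref{thm:extract}. Section~\ref{sec:qpip} gives the interactive proof, and Section~\ref{sec:blind} proves that it is blind. The corollaries are proved in Section~\ref{sec:interp}.

\section{Background}\label{sec:back}
All Hilbert spaces are finite dimensional. We use $\E$ for expectation.

\subsection{Guessing Probability}
A classical variable $k$ with quantum side information $E$ is given by positive operators $\rho_k$ whose sum $\rho$ has trace $1$. Its guessing probability $\pg(k|E)$ is the maximum of $\sum_k\Tr(P_k\rho_k)$ over measurements $\{P_k\}$. If the holder of $E$ receives $b$ further classical bits, possibly in several rounds of interaction, then $\pg$ grows by a factor of at most $2^b$, since he could have guessed those bits.

On the support of $\rho$ define
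\[
\langle A,A'\rangle_\rho=\Tr(\rho^{-1/2}A^\dagger\rho^{-1/2}A'),\qquad \|A\|_\rho^2=\langle A,A\rangle_\rho .
\]
The number $\langle\rho_k,\rho_{k'}\rangle_\rho$ is the probability that the variable equals $k$ and the \emph{pretty good measurement} $\{\rho^{-1/2}\rho_{k'}\rho^{-1/2}\}$ returns $k'$. For Hermitian $A$ and $0\le P\le I$ we have
\begin{equation}\label{eq:norms}
\sum_k\|\rho_k\|_\rho^2\le\pg(k|E),\qquad \|A\|_1\le\|A\|_\rho,\qquad |\Tr(PA)|\le\|A\|_\rho\sqrt{\Tr(P\rho)} .
\end{equation}
For the last two, write $A=\rho^{1/4}\tilde A\rho^{1/4}$ and apply H\"older's inequality, using $\Tr(\rho^{1/2}P\rho^{1/2}P)\le\Tr(P\rho)$.

\begin{lem}[Rewinding]\label{lem:rewind}
Let $\psi$ be a unit vector, let $P_S$ be a projector depending on a random seed $S$, and let $p=\E\|P_S\psi\|^2$. For independent seeds $S_1,\ldots,S_J$ and any positive function $w$ of them,
\[
p^{2J}\le\E[w]\cdot\E\big[w^{-1}\|P_{S_J}\cdots P_{S_1}\psi\|^2\big].
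\]
\end{lem}
\begin{proof}
The operator $A=\E P_S$ is positive, so $p^J\le\bra\psi A^J\ket\psi$ by Jensen's inequality. By independence the right side is $\E\bra\psi P_{S_J}\cdots P_{S_1}\ket\psi\le\E\|P_{S_J}\cdots P_{S_1}\psi\|$. Now apply Cauchy--Schwarz.
\end{proof}

In our applications $\psi$ purifies the joint state of a classical string and a guesser. The guesser's measurements are made projective by adding an ancilla, and $P_S$ projects onto the event that his answer for seed $S$ is correct.

\subsection{Stabilizer States}
Pauli operators on $B$ qubits, taken up to phase, form the symplectic space $\F_2^{2B}$. The stabilizer group of a stabilizer state gives a maximal isotropic subspace, its \emph{Lagrangian}. Suppose that we measure all but the first $s$ qubits in the standard basis, and let $S$ be the span of the measured $Z$ operators. If the Lagrangian was $L$, then for every possible outcome the remaining state has Lagrangian
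\[
\red(L)=\big((L\cap S^\perp)+S\big)/S\ \subseteq\ S^\perp/S\cong\F_2^{2s}.
\]
A uniform Clifford operator acts as a uniform symplectic map. By Witt's theorem, symplectic maps act transitively on ordered pairs of Lagrangians whose intersection has a given dimension.

\begin{fact}[\cite{Sta}; see also {\cite[Section 9.4]{BCN}}]\label{fact:spectrum}
Join two Lagrangians of $\F_2^{2d}$ if their intersection is zero. The resulting regular graph has eigenvalues $(-1)^j2^{d(d+1)/2-j(d+1-j)}$ for $0\le j\le d$, where $j=0$ belongs to the constant vector only. So its other eigenvalues are at most $2^{-d}$ times the degree in absolute value.
\end{fact}

\subsection{Line States}\label{sec:line}
Fix $s=40$ and $q=2^s$. Let $\tr:\F_q\to\F_2$ be the trace. We identify $\F_q$ with $\{0,1\}^s$ through a self-dual basis \cite{SL}, so that $\tr(\xi\xi')$ is the usual dot product.

A \emph{line state of slope $c\in\F_q$} is a stabilizer state on $s$ qubits whose Lagrangian consists of the operators $X^\xi Z^{c\xi}$, $\xi\in\F_q$. Equivalently, it is $q^{-1/2}\sum_\xi\phi(\xi)\ket\xi$, where $|\phi|=1$ and
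\begin{equation}\label{eq:line}
\phi(\xi+\xi')=\phi(\xi)\phi(\xi')(-1)^{\tr(c\xi\xi')} .
\end{equation}
Three properties follow directly from \eqref{eq:line}.
\begin{enumerate}
\item[(L1)] For $t\ne0$ and any $\eta$, there is a unitary which changes every slope $c$ to $tc+\eta$. It maps $\ket\xi$ to $\ket{\xi/\sqrt t}$, and then multiplies the amplitudes by a fixed function $\phi$ of slope $\eta$.
\item[(L2)] Applying $Z^e$, for $e\in\F_q$, to a line state gives an orthonormal basis of line states of the same slope.
\item[(L3)] A line state of slope $\Theta\in\{0,1\}$ is a product of qubits $(\ket0\pm i^\Theta\ket1)/\sqrt2$. A fixed Clifford gate maps such a qubit to $H^\Theta\ket\alpha$, where the bit $\alpha$ is determined by $\Theta$ and the sign.
\end{enumerate}

\subsection{Algebraic Geometry Codes}
Given $m\ge1$, let $G$ be the least positive power of $\sqrt q=2^{20}$ with $G\ge m$, and put $n=(\sqrt q-3)G$. Note that $n\le qm$.

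\begin{fact}\label{fact:ag}
One can construct in polynomial time points $P_1,\ldots,P_n,Q_1,\ldots,Q_m$ and $\F_q$-linear spaces of functions $\cF\subseteq\cH$ such that:
\begin{enumerate}
\item[(a)] $ff'\in\cH$ for all $f,f'\in\cF$. Also $\dim\cH\le13G$, and a nonzero $h\in\cH$ vanishes on at most $12G$ of the $P_i$.
\item[(b)] There are $f_1,\ldots,f_m\in\cF$ with $f_j(Q_j)=1$ and $f_j(Q_{j'})=0$ for $j'\ne j$.
\item[(c)] Let $\cF_0$ consist of the $f\in\cF$ that vanish on all $Q_j$. A vector $e\in\F_q^n$ of weight at most $G$ can be recovered in polynomial time from the functional $f\mapsto\sum_ie_if(P_i)$ on $\cF_0$.
\end{enumerate}
\end{fact}
\begin{proof}
The Garcia--Stichtenoth tower \cite{GS} contains a curve of genus $g<G$ with a rational point $P_\infty$ and at least $(\sqrt q-1)G$ further rational points. Take the Riemann--Roch spaces $\cF=\mathcal L(6GP_\infty)$ and $\cH=\mathcal L(12GP_\infty)$, whose evaluations can be computed in polynomial time \cite{SAKSD}. Part (a) follows by counting poles. Part (b) follows from Riemann--Roch, since $6G-m>2g-2$. The dual of the evaluation code of $\cF_0$ has designed distance $d^*=6G-m-2g+2$. The algorithm of \cite{SV} corrects $\lfloor(d^*-1-g)/2\rfloor\ge G$ errors, which gives (c).
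\end{proof}

We write $\ev(h)=(h(P_1),\ldots,h(P_n))$. By (a), this map is injective on $\cH$.

\section{Extracting Qubits with Hidden Bases}\label{sec:extract}
Let $\Lambda$ be the number of Lagrangians of $\F_2^{2s}$, which is an absolute constant. We may assume $\gamma\le1$. Put
\[
\tau=\gamma/10,\qquad J_0=\lceil\tau^{-1}\ln\tau^{-1}\rceil,\qquad\gamma'=\gamma/(4J_0).
\]
Choose $\beta>0$ such that Hamming balls of radius $\beta N$ in $\{X,Y,Z\}^N$ have at most $2^{\gamma'N/2}$ points, for all $N$. Choose an integer $B>s$ with
\begin{equation}\label{eq:B}
\Lambda^{1/B}\le2^{\gamma'/2},\qquad 2q\Lambda(1-\beta/2)^B\le\frac q{2\Lambda}.
\end{equation}
Finally put $M=\lfloor qN/(2\Lambda B)\rfloor$ and $\delta=\sqrt q/(24\Lambda B)$. The constant $C$ is a sufficiently large multiple of $B$. Since $N\ge C$, we may assume that $N$ is large, and in particular that $M\ge qN/(4\Lambda B)$. Throughout the paper, a malformed reply is replaced by a default one.

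\begin{protocol}[Set-up]\label{prot:setup}\leavevmode
\begin{enumerate}
\item \textbf{Exchange.} The verifier puts each position in a set $O$ independently with probability $\tau$, and announces $O$ and $\theta_O$. For $i\in O$, the prover measures qubit $i$ in the basis $\theta_i$. He replaces it by $\ket+$ if the result is $0$, and by $\ket0$ otherwise. He reports nothing. The verifier sets $y_i=\theta_i$ for $i\notin O$. For $i\in O$ he sets $y_i=X$ if $a_i=0$, and $y_i=Z$ otherwise.
\item \textbf{Compression.} The verifier announces a uniform partition of the positions into $N/B$ blocks of size $B$, and an independent uniform Clifford operator for each block. The prover applies it, measures all but the first $s$ qubits of the block, and reports the results. We call the remaining $s$ qubits a \emph{register}. The verifier computes its Lagrangian $o_j$ from $y$ and the announced choices. He also computes its \emph{predicted state}, the one it would have if the source were perfect. If the report is impossible for a perfect source, he predicts an arbitrary state with Lagrangian $o_j$.
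\item \textbf{Selection.} Call register $j$ \emph{usable} if $o_j$ is the Lagrangian of a line state. If fewer than $M$ registers are usable, the set-up fails. Otherwise the verifier announces the positions of the first $M$ usable registers. They form the \emph{pool}.
\end{enumerate}
\end{protocol}

\begin{protocol}[Call with input $\Theta\in\{0,1\}^m$]\label{prot:call}
Take the code of Fact~\ref{fact:ag} for $m$.
\begin{enumerate}
\item The verifier picks a uniform sequence of $n$ distinct unused registers of the pool. Let $c_1,\ldots,c_n$ be their slopes. He picks $t_1,\ldots,t_n$ uniformly in $\F_q\setminus\{0\}$. He sends the positions, the $t_i$, and the linear functional
\begin{equation}\label{eq:mu}
\mu(h)=\sum_{i=1}^nt_ic_ih(P_i)+\sum_{j=1}^m\Theta_jh(Q_j),\qquad h\in\cH .
\end{equation}
\item By a fixed rule, both parties find $\eta\in\F_q^n$ with $\sum_i\eta_ih(P_i)=\mu(h)$ on $\cH$. The prover uses (L1) to change each slope $c_i$ to $t_ic_i+\eta_i$. The verifier updates his prediction to $q^{-n/2}\sum_\xi\Phi(\xi)\ket\xi$, where $\Phi(\xi)=\prod_i\phi_i(\xi_i)$.
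\item The prover measures which coset of $\ev(\cF)$ contains $\xi$, chooses a representative $z$, and relabels $\ket{z+\ev(f)}$ as $\ket f$. He writes $f=f_0+\sum_j\zeta_jf_j$ with $f_0\in\cF_0$. He measures $f_0$ in the Hadamard basis, and obtains a character $\chi:\cF_0\to\{\pm1\}$. He reports $z$ and $\chi$. He keeps the first qubit of each $\zeta_j$, and applies to it the gate from (L3).
\item The verifier sets $\Psi(f)=\Phi(z+\ev(f))/\Phi(z)$. Using Fact~\ref{fact:ag}(c), he looks for $e$ of weight at most $G$ with
\begin{equation}\label{eq:syndrome}
\chi(f)=\Psi(f)\,(-1)^{\tr(e\cdot\ev(f))}\qquad\text{for all }f\in\cF_0 .
\end{equation}
He reads $\alpha_j$, as in (L3), from the line state with amplitudes $\zeta\mapsto\Psi(\zeta f_j)(-1)^{\tr(e\cdot\ev(\zeta f_j))}$. If there is no such $e$, he sets $\alpha=0$ and says nothing.
\end{enumerate}
In a dummy call, $\mu$ is a uniformly random linear functional on $\cH$.
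\end{protocol}

\subsection{The Overall Proof of Theorem~\ref{thm:extract}}
Hiding rests on four claims, which we prove in the following subsections.

\begin{claim}[Exchange]\label{cl:exchange}
For a $\gamma$-secret source, $\pg(y\,|\,E,O,\theta_O)\le2^{-\gamma'N}$.
\end{claim}

\begin{claim}[Pool]\label{cl:pool}
For every key, the set-up fails with probability at most $e^{-M/4}$. For a $\gamma$-secret source, conditioned on success, the prover guesses all $M$ slopes of the pool with probability at most $q^{-M/3}$.
\end{claim}

\begin{claim}[Sampling]\label{cl:sample}
Suppose that a string over $\F_q$ of length between $n$ and $M$ has guessing probability at most $q^{-M/4}$. Then its entries at $n$ random distinct positions have guessing probability at most $e^{-n/20}$, given the positions.
\end{claim}

\begin{claim}[Masking]\label{cl:mask}
Suppose that $c\in\F_q^n$ has $\pg(c|E')\le e^{-n/20}$. Then the functional $h\mapsto\sum_it_ic_ih(P_i)$ on $\cH$ is within trace distance $2^{-G}$ of uniform, jointly with $t$ and $E'$.
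\end{claim}

\paragraph{Hiding.}
Let call $j$ use $n_j\le qm_j$ registers. For large $C$ we have $\sum_jn_j\le M/48$. Consider the moment just before call $j$. Since the set-up, the only key dependent data given to the prover are the functionals $\mu$ and the outputs $\alpha$ of earlier calls. They amount to at most $2\sum_in_i\le M/24$ field elements. A guess of the unused slopes can be completed by guessing the at most $M/48$ used ones. So by Claim~\ref{cl:pool}, the unused slopes have guessing probability at most
\[
q^{-M/3+M/24+M/48}\le q^{-M/4}.
\]
By Claims~\ref{cl:sample} and~\ref{cl:mask}, the first sum in \eqref{eq:mu} is within $2^{-G}\le2^{-m_j}$ of uniform given the prover's view. This view includes $\Theta$, so the same holds for $\mu$.

\paragraph{Correctness.}
Purify the source. Say that a vector has \emph{at most $b$ faults} if it is a linear combination of vectors in each of which all but at most $b$ qubits (later, registers) are exactly in their predicted states. We need one more claim.

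\begin{claim}[Decoding]\label{cl:decode}
If the $n$ registers of a call have at most $G$ faults, then the honest prover ends the call with exactly $H^\Theta\ket\alpha$.
\end{claim}

By accuracy, at a cost of $\sqrt\nu$ in trace distance we may assume that the source has at most $\delta N$ faults. The set-up fails with probability at most $e^{-M/4}\le2^{-N/C}$. It acts on each block separately, and for each value of the measurement results it maps a faultless block to a multiple of the predicted state. So the pool has at most $\delta N$ faults.

Decompose the state of the pool according to the set $F$ of registers that are orthogonal to their predicted states. The components are orthogonal, and each has $|F|\le\delta N$. The samples of all calls can be drawn at this point, and each is uniform in the pool. For fixed $F$, a given sample meets $F$ in more than $G$ registers with probability at most
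\[
\binom nG\Big(\frac{\delta N}M\Big)^G\le\Big(\frac{3\sqrt q\,\delta N}M\Big)^G\le2^{-G}.
\]
So the components for which this happens in some call have expected total weight at most $\sum_j2^{-m_j}$. Removing them costs at most the square root of this in trace distance. Claim~\ref{cl:decode} then applies to every call. \qed

\subsection{Proof of Claim~\ref{cl:exchange} (Exchange)}
Suppose that some strategy guesses $y$ from $(E,O,\theta_O)$ with probability $p$. Together with $\theta_O$, the string $y$ determines all of $\theta$ and $a_O$. We use this to guess the whole key from $E$ alone.

Draw independent sets $O_1,\ldots,O_{J_0}$. Guess $\theta_{O_1}$ at random and run the strategy for $O_1$. This gives a candidate for $\theta$. Using the candidate, run the strategy for $O_2,\ldots,O_{J_0}$ in turn on the same system. Finally, guess $a_i$ at random on the set $I$ of positions that lie in no $O_j$.

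The random guesses are all right with probability $1/w$, where $w=3^{|O_1|}2^{|I|}$. So the procedure finds the key with probability at least $\E[w^{-1}\|P_{O_{J_0}}\cdots P_{O_1}\psi\|^2]$, and by secrecy this is at most $2^{-\gamma N}$. The positions are independent, so
\[
\E[w]=\big(1+2\tau+(1-\tau)^{J_0}\big)^N\le e^{3\tau N}\le2^{\gamma N/2}.
\]
Lemma~\ref{lem:rewind} gives $p^{2J_0}\le2^{-\gamma N/2}$. \qed

\subsection{Proof of Claim~\ref{cl:pool} (Pool)}
We use the following lemma, which says that compression is a good hash function. It is proved at the end of this subsection.

\begin{lem}[Clifford Hashing]\label{lem:hash}
Let $L,L'$ be Lagrangians of $\F_2^{2B}$ with $\dim(L\cap L')=B-d$, and let $g$ be a uniform symplectic map. Then $\red(gL)$ is uniform, and
\[
\Pr[\red(gL)=\red(gL')]\le1/\Lambda+2q\,2^{-d}.
\]
\end{lem}

For a fixed key the $o_j$ are independent and uniform. So each register is usable with probability $q/\Lambda$, and the expected number of usable registers is at least $2M$. The Chernoff bound gives the first part of the claim.

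Let $\rho_y$ describe $y$ together with $(E,O,\theta_O)$. Fix the \emph{seed}, meaning the partition and the Clifford operators. Then $o=(o_j)_j$ is a function of $y$. Let $\rho_o$ be the sum of $\rho_y$ over its preimages, and put $\Gamma=\E_{\rm seed}\sum_o\|\rho_o\|_\rho^2$. If $y'$ denotes the result of the pretty good measurement for $y$, then
\[
\Gamma=\Pr[o(y)=o(y')],
\]
where the pair $(y,y')$ is independent of the seed.

We split according to the Hamming distance between $y$ and $y'$. One way to guess $y$ is to output a random point within distance $\beta N$ of $y'$. So by Claim~\ref{cl:exchange}, the distance is at most $\beta N$ with probability at most $2^{-\gamma'N/2}$.

Now fix $y,y'$ at distance $d>\beta N$, and suppose that they differ in $d_j$ positions of block $j$. The two product Lagrangians of that block intersect in dimension $B-d_j$. By Lemma~\ref{lem:hash}, the probability of a collision is at most $\E\prod_j(1/\Lambda+2q2^{-d_j})$. The differing positions are placed as a uniform set of size $d$. This is the distribution obtained by choosing each position independently with probability $d/N$, and conditioning on an event of probability at least $1/(N+1)$. So the expectation is at most
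\[
(N+1)\big(1/\Lambda+2q(1-\beta/2)^B\big)^{N/B}.
\]
Adding the two cases and using \eqref{eq:B}, we get
\begin{equation}\label{eq:Gamma}
\Lambda^{N/B}\,\Gamma\le1+(N+1)e^{qN/(2\Lambda B)}\le(N+2)e^{M+1}.
\end{equation}

When the set-up succeeds, write $o=(r,c)$. Here $c\in\F_q^M$ lists the slopes of the pool, and $r$ lists its positions and the Lagrangians of all other registers. We give the prover all of $r$. His reports do not affect $o$. Each value of $r$ is compatible with all $q^M$ values of $c$, so $r$ takes at most $\Lambda^{N/B}q^{-M}$ values. For any measurements $\{P^r_c\}_c$, by \eqref{eq:norms} and Cauchy--Schwarz,
\[
\sum_{r,c}\Tr(P^r_c\rho_{r,c})\le\Big(\sum_o\|\rho_o\|_\rho^2\Big)^{1/2}\Big(\sum_{r,c}\Tr(P^r_c\rho)\Big)^{1/2}
\le\Big(\Lambda^{N/B}q^{-M}\sum_o\|\rho_o\|_\rho^2\Big)^{1/2}.
\]
Average over the seed and use \eqref{eq:Gamma}. Conditioning on success costs a factor of at most $2$. So the guessing probability is at most $2\big((N+2)e^{M+1}q^{-M}\big)^{1/2}$, which is below $q^{-M/3}$ for large $N$. \qed

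\subsubsection{Proof of Lemma~\ref{lem:hash}}
The Lagrangian $gL$ is uniform. Symplectic maps on the first $s$ qubits commute with $\red$ and act transitively on its values, so $\red(gL)$ is uniform too.

The bound is trivial for $d=0$, so let $d\ge1$. By Witt's theorem we can sample $(gL,gL')$ as follows. Choose a uniform isotropic subspace $I$ of dimension $B-d$. Then choose a uniform directed edge of the graph of Fact~\ref{fact:spectrum} on the Lagrangians of $I^\perp/I\cong\F_2^{2d}$. Since $|S^\perp|=2^{B+s}$, a union bound over the nonzero vectors of $I$ gives
\[
\Pr[I\cap S^\perp\ne0]\le2^{B-d}\,2^{s-B}=q2^{-d}.
\]

Fix $I$ with $I\cap S^\perp=0$. Then $I^\perp+S$ is the whole space, so $S$ has a complement $W$ in $S^\perp$ with $W\subseteq I^\perp$. The space $W\cong S^\perp/S$ is nondegenerate, and $W^\perp$ contains both $I$ and $S$. A symplectic map of $W$, extended by the identity on $W^\perp$, therefore permutes the Lagrangians containing $I$ and commutes with $\red$. Such maps are transitive on the values of $\red$. So $\red$ splits the vertices of the graph into $\Lambda$ classes of equal size.

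By Fact~\ref{fact:spectrum}, a uniform edge has both ends in a given class with probability at most $\Lambda^{-2}+2^{-d}\Lambda^{-1}$. Summing over the classes, and adding the probability of an exceptional $I$, gives $1/\Lambda+(q+1)2^{-d}$. \qed

\subsection{Proof of Claim~\ref{cl:sample} (Sampling)}
Suppose that the sample can be guessed with probability $p$. Let $J=\lceil(M/n)\ln q\rceil\le2(M/n)\ln q$. Run the strategy on $J$ independent samples in turn, and guess at random on the set $I$ of positions that were never sampled. Put $w=q^{|I|}$. A fixed set $A$ is contained in $I$ with probability at most $e^{-nJ|A|/M}\le q^{-|A|}$. Hence
\[
\E[w]=\sum_A(q-1)^{|A|}\Pr[A\subseteq I]\le2^M .
\]
Lemma~\ref{lem:rewind} gives $p^{2J}\le2^Mq^{-M/4}\le q^{-M/5}$, and so $p\le e^{-n/20}$. \qed

\subsection{Proof of Claim~\ref{cl:mask} (Masking)}
Let $\rho_c$ describe $c$ and $E'$, and put $\hat\rho(u)=\sum_c(-1)^{\tr(u\cdot c)}\rho_c$. Fix $t$. For a functional $\varphi$ on $\cH$, let $\rho_\varphi$ be the sum of $\rho_c$ over the $c$ that give $\varphi$. By \eqref{eq:norms}, Cauchy--Schwarz and Parseval's identity,
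\[
\Big(\sum_\varphi\big\|\rho_\varphi-\rho/|\cH|\big\|_1\Big)^2\le|\cH|\sum_\varphi\big\|\rho_\varphi-\rho/|\cH|\big\|_\rho^2=\sum_{h\ne0}\|\hat\rho(t*\ev(h))\|_\rho^2,
\]
where $*$ is the coordinatewise product. For $h\ne0$ and random $t$, the vector $t*\ev(h)$ is uniform among the vectors with the same support as $\ev(h)$. This support has size at least $n-12G$. Also $\sum_u\|\hat\rho(u)\|_\rho^2=q^n\sum_c\|\rho_c\|_\rho^2\le q^ne^{-n/20}$. So the expectation of the right side over $t$ is at most
\[
q^{13G}(q-1)^{-(n-12G)}q^ne^{-n/20}\le q^{25G}e^{2n/q}e^{-n/20}\le2^{-2G}.
\]
The last step uses $q^{25G}=2^{1000G}$ and $n\ge10^6G$. \qed

\subsection{Proof of Claim~\ref{cl:decode} (Decoding)}
After step 2 the slopes are $c_i'=t_ic_i+\eta_i$. The field has characteristic $2$, so \eqref{eq:mu} gives $\sum_ic_i'h(P_i)=\sum_j\Theta_jh(Q_j)$ on $\cH$. Apply this to $h=ff'$ and use \eqref{eq:line}. For every $z$ we get
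\[
\Psi(f+f')=\Psi(f)\Psi(f')\,(-1)^{\sum_j\Theta_j\tr(f(Q_j)f'(Q_j))}\qquad(f,f'\in\cF).
\]
It follows that $\Psi$ is a character on $\cF_0$, that $\zeta\mapsto\Psi(\zeta f_j)$ satisfies \eqref{eq:line} with slope $\Theta_j$, and that
\[
\Psi\Big(f_0+\sum_j\zeta_jf_j\Big)=\Psi(f_0)\prod_j\Psi(\zeta_jf_j).
\]
Every character of $\cF_0$ equals $(-1)^{\tr\varphi}$ for a unique $\F_q$-linear functional $\varphi$. So \eqref{eq:syndrome} specifies the functional of Fact~\ref{fact:ag}(c), and step 4 is well defined.

Step 2 acts on each register separately, so it creates no new faults. By (L2), the state after it is a sum of terms $Z^e\ket\Phi\otimes\ket{\text{rest}_e}$ with $e$ of weight at most $G$, where $\ket\Phi$ is the predicted state. After the coset measurement, the term $e$ is proportional to
\[
\sum_{f\in\cF}\Psi(f)(-1)^{\tr(e\cdot\ev(f))}\ket f .
\]
This is a product of a Hadamard basis state for $f_0$ and of line states of slopes $\Theta_j$ for the $\zeta_j$. The result $\chi$ annihilates the term unless \eqref{eq:syndrome} holds. By Fact~\ref{fact:ag}(c) only one $e$ survives, and it is the one the verifier finds. So the line states are those computed in step 4, and (L3) finishes the proof. \qed

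\section{Quantum Interactive Proofs from Hidden Bases}\label{sec:qpip}
In this section basis $0$ is the $Z$ basis and basis $1$ is the $X$ basis. We write $\sigma_X(u)$ and $\sigma_Z(v)$ for the products of $X$ and of $Z$ operators on the supports of $u,v\in\{0,1\}^m$.

\subsection{Computation by $X$ and $Z$ Measurements}\label{sec:mbqc}
Write each Toffoli gate as a $CCZ$ gate between two Hadamard gates. Insert pairs of Hadamard gates so that consecutive $CCZ$ gates on a wire are separated. Start each wire with a further Hadamard gate, so that the input becomes $Z^x\ket{+\cdots+}$. Size and depth grow by a constant factor.

Define a hypergraph $\cG$ as follows. The Hadamard gates cut the wires into segments, and each segment is a vertex. Each Hadamard gate gives an edge between two segments, and each $CCZ$ gate gives a hyperedge on three. For each pair $u,v$ in such a triple, add two new vertices and a path $u,u',v',v$. The hypergraph has $m=O(T)$ vertices and does not depend on $x$. Let $\ket\cG$ be obtained from $\ket+^{\otimes m}$ by applying $CZ$ on the edges and $CCZ$ on the triples.

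These gates commute, so each can be regarded as applied only when it is needed. We go through the circuit layer by layer, and maintain that the current segments hold the correct state up to a known Pauli operator. At the start this operator is $Z^x$.
\begin{itemize}
\item For a Hadamard gate, measure the old segment in the $X$ basis. With result $o$, the new segment receives its state with $X^oH$ applied.
\item Moving a $CCZ$ gate past the known Pauli operator produces known $Z$ gates, and $CZ$ gates on a known subset of its three pairs. For a pair $u,v$ in this subset, measure $u',v'$ in the $X$ basis. With results $o,o'$ this multiplies $\ket{z_u,z_v}$ by $(-1)^{(z_u+o)(z_v+o')}$, which cancels the $CZ$ up to known $Z$ gates. For the other pairs measure $u',v'$ in the $Z$ basis, which applies only known $Z$ gates.
\item At the end, measure the last segments in the $Z$ basis and remove the known bit flips.
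\end{itemize}
We call this the \emph{computation pattern}. It samples the output of $U\ket x$. It splits the vertices into $D'=O(D)$ fixed layers, and the bases in a layer depend only on $x$ and on results from earlier layers.

Each vertex has at most six neighbors. So we can fix a coloring with seven colors in which the vertices of each edge and each triple have distinct colors. In the \emph{test pattern} we pick a uniform color, and measure its vertices in the $X$ basis and all others in the $Z$ basis. We accept if every vertex $v$ of that color has result $o_v=\sum_{e\ni v}\prod_{u\in e\setminus v}o_u \pmod 2$. This measures the stabilizers of $\ket\cG$ belonging to that color. The seven accepting projectors commute, and their product is $\ket\cG\bra\cG$. So for every state $\varrho$,
\begin{equation}\label{eq:test}
1-\bra\cG\varrho\ket\cG\le7\Pr[\text{the test pattern rejects }\varrho].
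\end{equation}

\subsection{Protocol Description}
Let $\lambda$ be a parameter. To \emph{prepare} $\Theta\in\{0,1\}^m$, the parties make one call for each of the $D'$ layers, in order, with the corresponding bits of $\Theta$ as input. A layer with fewer than $\lambda$ vertices is padded to size $\lambda$ with zeros, and the extra qubits are discarded. The honest prover then holds $H^\Theta\ket\alpha$.

\begin{protocol}[One run]\label{prot:run}
The verifier privately picks one of four branches uniformly.
\begin{enumerate}
\item \textbf{Consistency.} He picks a uniform bit $W$. He prepares $\Theta=W^m$ with probability $1/2$, and a uniform $\Theta$ otherwise. Then he sends $W$. The prover measures all his qubits in basis $W$ and reports the results. The run is accepted if they agree with $\alpha$ wherever $\Theta_i=W$.
\item \textbf{Commutation.} He picks a uniform bit $W$ and prepares $\Theta=W^m$. Then he sends a string $u$ whose bits are independently $1$ with probability $1/4$, and a uniform string $v$. Let $p=v\cdot\alpha$ if $W=0$, and $p=u\cdot\alpha$ if $W=1$.
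\begin{itemize}
\item If $u\cdot v=0$, the prover measures $\sigma_Z(v)$ and $\sigma_X(u)$, and reports the bits $p_0$ and $p_1$. The run is accepted if $p_W=p$.
\item If $u\cdot v=1$, the verifier also sends a uniform bit $r$. The prover measures $(\sigma_Z(v)+(-1)^r\sigma_X(u))/\sqrt2$. The run is accepted if he reports $p\oplus rW$.
\end{itemize}
\item \textbf{Test.} He prepares a uniform $\Theta$, and the prover creates $\ket\cG$. They carry out the test pattern layer by layer. To measure vertex $i$ in basis $b_i$, the verifier sends $d_i=b_i\oplus\Theta_i$. The prover applies $H^{d_i}$ to prepared qubit $i$. He measures $Z\otimes Z$ and $X\otimes X$ on this qubit and vertex $i$, and reports the bits $g_{i,0}$ and $g_{i,1}$. The verifier records the result $o_i=\alpha_i\oplus g_{i,b_i}$. The run is accepted if the pattern accepts.
\item \textbf{Computation.} This is like branch 3, with the computation pattern. The run is accepted if the output is $1$.
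\end{enumerate}
The prover is not told whether he is in branch 3 or branch 4.
\end{protocol}

With perfect preparation, the honest prover passes branch 1 with certainty. He passes branch 2 with probability $\omega=1-\Pr[u\cdot v=1]\sin^2(\pi/8)$. In branches 3 and 4 his prepared qubit becomes $H^{b_i}\ket{\alpha_i}$, so $o_i$ is the result of measuring vertex $i$ in basis $b_i$. Put $\omega_0=(3+\omega)/4$, and let $\Delta>0$ be the absolute constant of Claim~\ref{cl:gap} below.

\begin{protocol}[Interactive proof]\label{prot:main}
Reduce the error of $U$ to at most $\Delta$, by taking the majority of a constant number of copies. Run the set-up, and reject if it fails. Perform $R=\lceil8\Delta^{-2}\ln(2/\epsilon)\rceil$ runs in sequence, whatever their verdicts. Accept if at least $(\omega_0-\Delta/2)R$ runs are accepted.
\end{protocol}

We take the least $\lambda$ with
\begin{equation}\label{eq:lambda}
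RD'2^{-\lambda}\le(\epsilon\Delta/8)^2 .
\end{equation}
Then $\lambda=O(\log(D/\epsilon))$. The calls have total size at most $R(m+D'\lambda)$, so Theorem~\ref{thm:extract} allows the value of $N$ stated in Theorem~\ref{thm:main}. When blindness is not required, we prepare $\Theta$ by a single call, and put $D'=1$ in \eqref{eq:lambda} and in the proof below. This gives the second value of $N$.

\subsection{Overall Proof of Theorem~\ref{thm:main}}
We prove completeness and soundness here, and blindness in Section~\ref{sec:blind}.

\paragraph{Completeness.}
With perfect preparation, each run on a YES instance is accepted with probability at least $\omega_0-\Delta/4$, independently of the others. By Hoeffding's inequality the verifier rejects with probability at most $e^{-\Delta^2R/8}\le\epsilon/2$. By Theorem~\ref{thm:extract} and \eqref{eq:lambda}, imperfect preparation adds at most $\sqrt\nu+\epsilon/2$.

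\paragraph{Soundness.}
We compare a run with the following experiment. A \emph{virtual strategy} consists of a unit vector $\psi$ on systems $\mathsf A\otimes\mathsf B$, a projective measurement $\{A^\Theta_\alpha\}_\alpha$ on $\mathsf A$ for each $\Theta$, and a prover who holds $\mathsf B$. In place of preparing $\Theta$, the verifier obtains $\alpha$ from the measurement $A^\Theta$.

\begin{claim}[Gap]\label{cl:gap}
There is an absolute constant $0<\Delta\le1/12$ such that, on a NO instance, a run with any virtual strategy is accepted with probability at most $\omega_0-\Delta$.
\end{claim}

Condition on the success of the set-up. Fix a run, and condition on the list $h$ of verdicts of the earlier runs. Let $\rho_{\Theta,\alpha}$ be the prover's subnormalized state after $\Theta$ is prepared with output $\alpha$, and let $\rho_\Theta=\sum_\alpha\rho_{\Theta,\alpha}$. Let $\rho$ be his state if the calls of this run are dummy calls. Let $\kappa_h$ be the trace distance between $\rho_\Theta$ and $\rho$, averaged over the verifier's choice of $\Theta$.

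The prover in the hiding property chooses the inputs and learns the earlier outputs. So he can simulate all the other actions of the verifier, including the verdicts. We may therefore replace the calls of this run by dummy calls, from last to first. This gives $\E_h\kappa_h\le D'2^{-\lambda}$.

Let $\psi$ purify $\rho$, with $\mathsf A$ large enough. Let $\psi_\Theta=\sum_\alpha\ket\alpha\otimes\psi_{\Theta,\alpha}$, where $\psi_{\Theta,\alpha}$ purifies $\rho_{\Theta,\alpha}$ and the label $\alpha$ is part of $\mathsf A$. By Uhlmann's theorem there is a unitary $U_\Theta$ on $\mathsf A$ with $\|U_\Theta\psi-\psi_\Theta\|^2\le\|\rho_\Theta-\rho\|_1$. The projectors $A^\Theta_\alpha=U_\Theta^\dagger(\ket\alpha\bra\alpha\otimes I)U_\Theta$ define a virtual strategy, whose acceptance probability is within $\sqrt{2\kappa_h}$ of the real one.

So if $\kappa_h\le\Delta^2/32$, the run is accepted with conditional probability at most $\omega_0-3\Delta/4$. By Markov's inequality and \eqref{eq:lambda}, this condition fails in some run with probability at most $32RD'2^{-\lambda}/\Delta^2\le\epsilon/2$. By the Azuma--Hoeffding inequality, the number of accepted runs exceeds the sum of the conditional probabilities by $\Delta R/4$ or more with probability at most $e^{-\Delta^2R/8}\le\epsilon/2$. Outside these two events the verifier rejects. \qed

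\subsection{Proof of Claim~\ref{cl:gap} (Gap)}
Let the four branches be accepted with probabilities $1-\varepsilon_1$, $\omega-\varepsilon_2$, $1-\varepsilon_3$ and $p_4$. Write $\sigma^\Theta_\alpha$ for the projector onto $H^\Theta\ket\alpha$. The next lemma is proved in Section~\ref{sec:rigid}.

\begin{lem}[Rigidity]\label{lem:rigid}
We have $\varepsilon_2\ge0$. There is an isometry $V$ from $\mathsf A$ to $\mathsf Q\otimes\mathsf A'$, where $\mathsf Q$ has $m$ qubits, such that for uniform $\Theta$,
\[
\E_\Theta\sum_\alpha\big\|(VA^\Theta_\alpha-\sigma^\Theta_\alpha V)\psi\big\|^2=O(\varepsilon_1+\varepsilon_2).
\]
Here $\sigma^\Theta_\alpha$ acts on $\mathsf Q$, and the implied constant is absolute.
\end{lem}

Put $\varepsilon=\varepsilon_1+\varepsilon_2+\varepsilon_3$. Modify branches 3 and 4 so that the shared state is $V\psi$, and $\alpha_i$ is obtained by measuring qubit $i$ of $\mathsf Q$ in basis $\Theta_i$. By the lemma, this changes their acceptance probabilities by $O(\sqrt\varepsilon)$.

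In the modified branches $\Theta_i$ is not needed until $d_i$ is sent, and by then $b_i$ is determined. So we may instead draw $d_i$ uniformly and set $\Theta_i=b_i\oplus d_i$. Now the prover receives uniform bits which depend on nothing else, and all measurements of $\mathsf Q$ can be postponed until he has finished. The result $o_i=\alpha_i\oplus g_{i,b_i}$ is then obtained by applying $X^{g_{i,0}}Z^{g_{i,1}}H^{d_i}$ to qubit $i$ and measuring it in basis $b_i$.

Let $\varrho$ be the average state of $\mathsf Q$ after these unitaries. It does not depend on the branch or on the color. Branch 3 runs the test pattern on $\varrho$, and branch 4 runs the computation pattern on it. By \eqref{eq:test}, $1-\bra\cG\varrho\ket\cG=O(\sqrt\varepsilon)$. On a NO instance this gives $p_4\le1/3+K\varepsilon^{1/4}$ for an absolute constant $K\ge1$.

A run is accepted with probability $\omega_0-(\varepsilon+1-p_4)/4$. Either $\varepsilon\ge(3K)^{-4}$, or $1-p_4\ge1/3$. So $\Delta=(3K)^{-4}/4$ works. \qed

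\subsection{Proof of Lemma~\ref{lem:rigid} (Rigidity)}\label{sec:rigid}
We may take the prover's measurements to be projective. Put $A^\Theta(w)=\sum_\alpha(-1)^{w\cdot\alpha}A^\Theta_\alpha$, and abbreviate $Z(w)=A^{0^m}(w)$ and $X(w)=A^{1^m}(w)$. Define $Z_{\mathsf B}(w)$ and $X_{\mathsf B}(w)$ in the same way from the prover's measurements in branch 1. Each of these families is a representation of $\F_2^m$. We write $\varphi\approx\varphi'$ if $\E\|\varphi-\varphi'\|^2=O(\varepsilon_1+\varepsilon_2)$.

\paragraph{Consistency.}
Let $\Theta$ and $w$ be uniform. Let $w_1$ be the coordinatewise product of $w$ and $\Theta$, and let $w_0=w\oplus w_1$. For commuting $\pm1$ observables $O$ and $O'$, the quantity $\|(O-O')\psi\|^2$ is four times the probability that they disagree. So branch 1 gives
\begin{equation}\label{eq:cons}
A^\Theta(w_0)\psi\approx Z_{\mathsf B}(w_0)\psi\approx Z(w_0)\psi,\qquad
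A^\Theta(w_1)\psi\approx X_{\mathsf B}(w_1)\psi\approx X(w_1)\psi .
\end{equation}

\paragraph{Commutation.}
Fix $u,v$ in branch 2, and write $X=X(u)$ and $Z=Z(v)$. Suppose first that $u\cdot v=0$. The prover's two bits define commuting observables $B_0,B_1$ on $\mathsf B$. Both $ZX\psi$ and $XZ\psi$ are within $\|(Z-B_0)\psi\|+\|(X-B_1)\psi\|$ of $B_0B_1\psi$. So $\|(ZX-XZ)\psi\|^2$ is at most a constant times the probability of rejection given $u,v$.

Suppose next that $u\cdot v=1$. Let $B_r$ be the prover's observable for the bit $r$, and put $M_r=(Z+(-1)^rX)/\sqrt2$. Since $M_0^2+M_1^2=2I$, the probability of acceptance given $u,v$ is
\[
\frac12+\frac{\sqrt2}8\sum_r\bra\psi M_rB_r\ket\psi=\cos^2\frac\pi8-\frac{\sqrt2}{16}\sum_r\|(M_r-B_r)\psi\|^2 .
\]
Moreover $ZX+XZ=2(M_0+B_0)(M_0-B_0)$. So $\|(ZX+XZ)\psi\|^2$ is at most a constant times the shortfall from $\cos^2(\pi/8)$.

In both cases the shortfall from the honest value is nonnegative, and its average is $\varepsilon_2$. Hence $\varepsilon_2\ge0$, and
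\begin{equation}\label{eq:comm}
Z(v)X(u)\psi\approx(-1)^{u\cdot v}X(u)Z(v)\psi .
\end{equation}

\paragraph{The isometry.}
Let $\ket{\rm EPR}$ be the maximally entangled state of $\mathsf Q$ and a second register of $m$ qubits. Define
\[
V=2^{-m}\sum_{u,v\in\{0,1\}^m}\big(\sigma_Z(v)\sigma_X(u)\otimes I\big)\ket{\rm EPR}\otimes X(u)Z(v).
\]
The $4^m$ Bell states in this sum are orthonormal, so $V$ is an isometry. Shifting the summation variables shows that for every $w$ we have $\sigma_Z(w)V=VZ(w)$, and
\[
\|(VX(w)-\sigma_X(w)V)\psi\|^2=\E_v\big\|\big(Z(v)X(w)-(-1)^{w\cdot v}X(w)Z(v)\big)\psi\big\|^2 .
\]
The string $w_1$ has the same distribution as $u$ in branch 2. So \eqref{eq:comm} gives $VX(w_1)\psi\approx\sigma_X(w_1)V\psi$. Operators on $\mathsf B$ commute with $V$ and with operators on $\mathsf A$. Using \eqref{eq:cons}, we obtain
\begin{align*}
VA^\Theta(w)\psi&=VA^\Theta(w_1)A^\Theta(w_0)\psi\approx Z_{\mathsf B}(w_0)VA^\Theta(w_1)\psi\approx Z_{\mathsf B}(w_0)VX(w_1)\psi\\
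&\approx\sigma_X(w_1)VZ_{\mathsf B}(w_0)\psi\approx\sigma_X(w_1)VZ(w_0)\psi=\sigma_X(w_1)\sigma_Z(w_0)V\psi .
\end{align*}
Finally, $\sigma_X(w_1)\sigma_Z(w_0)=\sum_\alpha(-1)^{w\cdot\alpha}\sigma^\Theta_\alpha$. Parseval's identity in $w$ turns the last relation into the statement of the lemma. \qed

\section{Blindness}\label{sec:blind}
We now complete the proof of Theorem~\ref{thm:main}. The set-up does not involve $x$, so we condition on its success. Number the calls $1,\ldots,RD'$ in order of time. In branches 3 and 4, each bit $d_i$ \emph{belongs} to the call that prepared qubit $i$. Let $\mathcal E_j$ be the experiment in which the calls after call $j$ are dummy calls, and the bits $d_i$ belonging to them are uniform and independent. Verdicts are not computed, since they affect no message. Thus $\mathcal E_{RD'}$ is the real protocol, and $\mathcal E_0$ does not involve $x$.

In the real protocol the output $\alpha$ of call $j$ affects messages only through the bases of later layers in the same run. In $\mathcal E_j$ the bits sent for those layers are uniform, so this output is never used. The remaining actions of the verifier in $\mathcal E_j$ need only public data, his private choices of branches and inputs, $x$, and the outputs of calls before $j$. They can therefore be simulated by the prover in the hiding property. So making call $j$ a dummy call changes the final state by at most $2^{-\lambda}$.

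After this change, consider a run in branch 3 or 4. The input of call $j$ is uniform, and it appears only in the bits $d_i=b_i\oplus\Theta_i$ belonging to that call. The $b_i$ do not depend on it. So these bits are uniform and independent, and we have reached $\mathcal E_{j-1}$. In branches 1 and 2 there are no such bits.

It follows that for every $x$ the prover's final state is within $RD'2^{-\lambda}\le\epsilon/2$ of his state in $\mathcal E_0$. \qed

\section{Interpretation of Results}\label{sec:interp}
It remains to check that the devices of Corollaries~\ref{cor:devices} and~\ref{cor:five} give secret sources. We use the standard bound which matches superdense coding.

\begin{lem}\label{lem:leak}
Suppose that a device is given a uniform element of a set $\mathcal K$, and sends at most $\ell$ qubits to the prover. Whatever their entanglement and the prover's messages, he guesses the element with probability at most $4^\ell/|\mathcal K|$.
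\end{lem}
\begin{proof}
Apply an independent uniform Pauli operator to each qubit that the device sends. This amounts to replacing the qubit by a maximally mixed one, so the prover now succeeds with probability at most $1/|\mathcal K|$. With probability at least $4^{-\ell}$ all these operators are the identity, and then the experiment is the original one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:devices}]
We apply Theorem~\ref{thm:main} with $\gamma=0.08$.

For the emitter, Lemma~\ref{lem:leak} bounds the guessing probability by $(4^{5/4}/6)^N\le2^{-0.08N}$.

For the detector, the key consists of the bases $\theta$ and the reported results, where the result is flipped if $\theta_i=Y$. With honest parties this describes the prover's halves of the pairs. Guessing the key requires guessing $\theta$, so the guessing probability is at most $(4^{3/4}/3)^N\le2^{-0.08N}$.

In the third setting, a perfect qubit identifies one of the six states with probability at most $1/3$. So each position is guessed with probability at most $1/3+1/2$. Guessing probability is multiplicative for product states \cite{KRS}, which gives $(5/6)^N\le2^{-0.08N}$.

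The first statement on accuracy is immediate from Definition~\ref{def:source}, and the second is the Chernoff bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
With five states, Lemma~\ref{lem:leak} gives $(4^{1.1}/5)^N\le2^{-0.08N}$.

For the converse, let the verifier send each setting to the prover as two classical bits, and let the honest prover run the honest device himself. Completeness is unchanged. Any cheating prover in this classical protocol gives a cheating prover and device in the original one, because an entangled device can convey its setting in its one qubit by superdense coding. So soundness is preserved.
\end{proof}

\end{document}
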